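\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,tcolorbox,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wE}{\widehat{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{Confidence Ellipsoids with an Optimal Trade-off\\ between Volume and Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of covering most of an arbitrary point set in $\R^d$ by an ellipsoid of small volume. Suppose that some ellipsoid $E^\star$ misses only an $\alpha$ fraction of the points. Gao, Shan, Srinivas and Vijayaraghavan showed that if $E^\star$ has condition number $\beta$, one can efficiently find an ellipsoid that misses an $O(\alpha/\gamma)$ fraction and is larger in volume by a factor of at most $(4\beta)^{2\gamma(d+1)}$.

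We remove the hypothesis on the condition number and determine the optimal exponent. Our algorithm is deterministic and misses at most an $\alpha/\gamma$ fraction of the points. Up to a factor $1+o(1)$, the volume radius of its ellipsoid is at most \emph{the geometric mean of the $(1-\gamma)d$ longest semi-axes of $E^\star$}. For $\beta$-conditioned $E^\star$ the volume ratio is at most $(5d)^{\gamma/(1-\gamma)}\beta^{\gamma d}$. For every fixed $\alpha<\gamma$, a smaller exponent of $\beta$ would give a constant-factor approximation for treewidth. Under the Small Set Expansion hypothesis a smaller exponent is hard even for constant $\beta$. The algorithm rests on a structural fact: the log-volume of the smallest centered ellipsoid containing a ball and a set of points is a fractionally subadditive function of the set.
\end{abstract}

\section{Introduction}

A confidence set for a distribution on $\R^d$ should carry most of the probability mass and have small volume. Ellipsoids are a natural choice, because they have short descriptions and adapt to correlations. By uniform convergence, learning one from samples reduces to a worst-case problem: given points $A=\{a_1,\dots,a_n\}\subset\R^d$, possibly repeated, find a small ellipsoid that contains $(1-\alpha)n$ of them. The optimum is Rousseeuw's minimum volume estimator~\cite{Rou85}.

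We write an ellipsoid as $E=c+M^{1/2}B$, where $B$ is the unit ball and $M\succeq0$ may be singular. Its semi-axes $\lambda_1\ge\dots\ge\lambda_d\ge0$ are the eigenvalues of $M^{1/2}$. It is \emph{$\beta$-conditioned} if $\lambda_1\le\beta\lambda_d$. We measure its size by the \emph{volume radius}
\[
\rho(E)=\big(\vol(E)/\vol(B)\big)^{1/d}=(\lambda_1\cdots\lambda_d)^{1/d}.
\]
It is NP-hard even to decide whether the optimal volume is zero~\cite{Kha95}. Gao, Shan, Srinivas and Vijayaraghavan~\cite{GSSV25b} therefore relaxed the coverage and restricted the benchmark. If a $\beta$-conditioned ellipsoid $E^\star$ contains $(1-\alpha)n$ points, their randomized algorithm finds, for any $\gamma\in(0,1)$, an ellipsoid $\wE$ with
\begin{equation}\label{eq:old}
|\wE\cap A|\ge\big(1-O(\alpha/\gamma)\big)n,\qquad
\rho(\wE)\le(4\beta)^{2\gamma(1+1/d)}\rho(E^\star).
\end{equation}
They also gave a conditional lower bound with a small constant exponent of $\beta$, which applies when the miscoverage grows by a factor close to $1$. This leaves the following question.

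\begin{tcolorbox}
\textbf{Question.} If the miscoverage may grow from $\alpha$ to $\alpha/\gamma$, what is the best volume guarantee achievable in polynomial time? Is there a guarantee against \emph{all} ellipsoids, whatever their condition number?
\end{tcolorbox}

\subsection{Our Results}

For real $0<k\le d$ and $\ell=\lceil k\rceil$, let
\[
\rho_k(E)=\big(\lambda_1\cdots\lambda_{\ell-1}\,\lambda_\ell^{\,k-\ell+1}\big)^{1/k}
\]
be the geometric mean of the $k$ longest semi-axes. It is nonincreasing in $k$, and $\rho_d=\rho$. Inputs are rational, and polynomial time refers to their bit length.

\begin{theorem}[Algorithm for arbitrary ellipsoids]\label{thm:main}
There is a deterministic polynomial-time algorithm that takes $n$ points $A\subset\Q^d$ and parameters $1/n\le\alpha<\gamma<1$, and outputs an ellipsoid $\wE$ with $|\wE\cap A|\ge(1-\alpha/\gamma)n$. For every ellipsoid $E^\star$ with $|E^\star\cap A|\ge(1-\alpha)n$, the output satisfies
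\[
\rho(\wE)\le(5d)^{\gamma/k}\,\rho_k(E^\star),\qquad\text{where } k=(1-\gamma)d.
\]
\end{theorem}

If $E$ is $\beta$-conditioned, every semi-axis is at least $\rho_k/\beta$. Hence $\rho^d\ge\rho_k^k(\rho_k/\beta)^{d-k}$, that is, $\rho_k\le\beta^\gamma\rho$. This gives the following form of the theorem.

\begin{corollary}[$\beta$-conditioned ellipsoids]\label{cor:beta}
If $E^\star$ in Theorem~\ref{thm:main} is $\beta$-conditioned, then
\[
\vol(\wE)\le(5d)^{\gamma/(1-\gamma)}\,\beta^{\gamma d}\,\vol(E^\star).
\]
For fixed $\gamma$ this says $\rho(\wE)\le(1+o(1))\,\beta^\gamma\rho(E^\star)$ as $d\to\infty$.
\end{corollary}

\paragraph{Implications.} Compared with \eqref{eq:old}, the corollary removes the constant in the miscoverage, halves the exponent of $\beta$, and replaces the remaining exponential factor in the volume by a polynomial one. It also stays informative when $\gamma$ is close to $1$. The theorem gives much more than the corollary on many spectra. In the following examples $\gamma$ is fixed.
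\begin{itemize}
\item If $\lambda_j=j^{-p}$, the ratio $\rho_k/\rho$ tends to the constant $(1-\gamma)^{-p}$, by Stirling's formula. The factor in \eqref{eq:old} exceeds $d^{2p\gamma}$.
\item If one semi-axis equals $\beta$ and the others equal $1$, the volume ratio is at most $(5d\beta)^{\gamma/(1-\gamma)}$. The bound from \eqref{eq:old} exceeds $\beta^{2\gamma d}$.
\item If more than $\gamma d$ semi-axes of $E^\star$ vanish, then $\wE$ has volume zero. Here \eqref{eq:old} does not apply.
\end{itemize}

Our second result shows that the exponent $\gamma$ is optimal for every fixed $\alpha$ and $\gamma$. Say that an algorithm \emph{achieves factor $\Gamma$ at $\beta$} if the following holds with probability at least $2/3$, whenever a $\beta$-conditioned ellipsoid $E^\star$ contains $(1-\alpha)n$ of the points: it outputs an ellipsoid $\wE$ that contains $(1-\alpha/\gamma)n$ points and has $\rho(\wE)\le\Gamma\rho(E^\star)$.

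\begin{theorem}[The exponent is optimal]\label{thm:hard}
Fix rationals $0<\alpha<\gamma<1$ and $0<\delta<\gamma$.
\begin{enumerate}
\item[(a)] Suppose that a polynomial-time algorithm achieves factor $\beta^{\gamma-\delta}$ at every $\beta\ge2^d$, with $\beta$ given in binary. Then treewidth has a randomized polynomial-time constant-factor approximation.
\item[(b)] Assume the Small Set Expansion hypothesis and $\mathsf{NP}\not\subseteq\mathsf{BPP}$. There is a constant $\beta_0$ such that for each fixed $\beta\ge\beta_0$, no polynomial-time algorithm achieves factor $\beta^{\gamma-\delta}$ at $\beta$.
\end{enumerate}
\end{theorem}

Since $\rho_{(1-\gamma+\delta)d}\le\beta^{\gamma-\delta}\rho$, the number $k$ in Theorem~\ref{thm:main} is optimal in the same sense: it cannot be increased by $\delta d$.

Approximating treewidth within any constant factor is hard under the Small Set Expansion hypothesis~\cite{WAPL14}. A recent preprint of Bonnet~\cite{Bon26}, following OpenAI's work on sparsest cut~\cite{Ope26}, shows that it is NP-hard for every constant factor. With that result as a black box, part (a) shows that the exponent is optimal assuming only $\mathsf{NP}\not\subseteq\mathsf{BPP}$. None of our proofs uses these two preprints. We do not determine the best factor for each individual $\beta$, and for constant $\beta$ our lower bound needs the Small Set Expansion hypothesis.

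\subsection{Technical Overview}

\paragraph{Charging the volume to the points.} The algorithm of~\cite{GSSV25b} solves the dual of the minimum volume enclosing ellipsoid program and deletes points according to their dual weights. These weights record how many directions a point is responsible for, but not how long those directions are. The analysis must then pay $\log\beta$ for each direction held by an outlier.

We keep the idea of deleting by a dual score and change both the program and the score. Suppose that the center is the origin, and require the ellipsoid to contain a ball of guessed radius, scaled to be $1$. Let $f(S)=\log\det M$ for the smallest such ellipsoid that contains the points $x_i$, $i\in S$. If $w$ is the dual optimum and $u_i=M^{-1/2}x_i$, we give point $i$ the charge $w_i\,u_i^\top(\log M)\,u_i$. The charges sum to $f(S)$. Our key lemma is that the charges of any subset $T$ sum to at most $f(T)$.

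So as long as $f(S)>f(\text{inliers})/(1-\gamma)$, the outliers carry more than a $\gamma$ share of the charge. Removing mass in proportion to the charges can therefore go on for at most $\alpha n/\gamma$ units. It does not matter how far away the outliers are. Taking the radius of the ball to be $\lambda_{\lceil k\rceil}(E^\star)$ turns the bound $f(\text{inliers})/(1-\gamma)$ into $\rho_k(E^\star)$. The factor $(5d)^{\gamma/k}$ pays for the unknown center and for rounding errors.

\paragraph{Hardness.} To match the exponent we need instances in which a subspace of codimension about $\gamma d$ misses only a $\gamma$ fraction of the points, and we need to learn something from a small ellipsoid that covers only an $\eps$ fraction. We build the points from the kernel of a random matrix supported on the edges of a graph. A small vertex separator gives the subspace. Conversely, a small ellipsoid forces a minor of the matrix to be tiny, and Hall's theorem then produces a separator. The reduction tolerates any constant-factor loss in the size of the separator, which is why a constant-factor gap for graphs gives a sharp threshold for ellipsoids.

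\subsection{Related Work}

\paragraph{Confidence sets.} The closest work is~\cite{GSSV25b}, from which we take the use of dual weights for outlier removal and the lift to dimension $d+1$. An earlier paper of the same authors~\cite{GSSV25a} competes against Euclidean balls. It outputs an ellipsoid with volume ratio $\exp(d^{1/2+o(1)})$ at constant slack $\eps$ in coverage. Taking $\beta=1$ and $\gamma=\alpha/(\alpha+\eps)$ in Corollary~\ref{cor:beta} gives the ratio $(5d)^{\alpha/\eps}$.

\paragraph{Outliers and subspaces.} Lowering weights in proportion to a score is the filtering method of robust statistics~\cite{DK23}. The bicriteria pair $(1/\gamma,\,1/(1-\gamma))$ appears for unbalanced cuts in~\cite{HKPS05}. The property that we prove for $f$ is known as fractional subadditivity~\cite{Fei09}, and its proof uses a case of the trace inequality of Brown and Kosaki~\cite{BK90}. Hardt and Moitra~\cite{HM13} connected robust subspace recovery to small set expansion, and the lower bound of~\cite{GSSV25b} builds on their reduction. Ours uses the classical linear representation of gammoids~\cite{IP73}, with quantitative bounds on the minors.

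\section{Algorithm and Analysis}\label{sec:alg}

In Sections~\ref{sec:dual}--\ref{sec:peel} we fix vectors $x_1,\dots,x_n\in\Q^m$ and consider ellipsoids centered at the origin. Section~\ref{sec:lift} handles arbitrary centers. Logarithms are natural, and $\log_+a=\log\max(a,1)$.

\subsection{The Convex Program and Its Dual}\label{sec:dual}

For $S\subseteq[n]$ define
\[
f(S)=\min\big\{-\log\det Q\;:\;0\prec Q\preceq I,\ \ x_i^\top Qx_i\le1\text{ for all }i\in S\big\}.
\]
This function is nonnegative and nondecreasing in $S$. For $a\ge0$ let
\[
\psi(a)=\min_{0<q\le1}(qa-\log q)=
\begin{cases}a&a\le1,\\ 1+\log a&a\ge1.\end{cases}
\]
The function $\psi$ is concave and continuously differentiable, and $\psi(0)=0$. Scalar functions act on symmetric matrices through their eigenvalues. For $w\in\R^n_{\ge0}$ put
\[
\Sigma_w=\sum_iw_ix_ix_i^\top,\qquad g(w)=\tr\psi(\Sigma_w)-\sum_iw_i.
\]

\begin{proposition}[Duality]\label{prop:dual}
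The function $g$ is concave, and $f(S)$ is the maximum of $g(w)$ over $w\ge0$ supported on $S$. Every maximizer has $\sum_iw_i\le m$.
\end{proposition}

\begin{proof}
Work in an eigenbasis of $\Sigma_w$. Hadamard's inequality $\det Q\le\prod_jQ_{jj}$ shows that the minimum of $\tr(Q\Sigma_w)-\log\det Q$ over $0\prec Q\preceq I$ is attained by a diagonal matrix, and so equals $\tr\psi(\Sigma_w)$. Thus $g$ is the Lagrange dual function for the constraints $x_i^\top Qx_i\le1$. A small multiple of $I$ is strictly feasible, so strong duality holds and the dual optimum is attained. At a maximizer, the derivative of $g(\theta w)$ at $\theta=1$ vanishes. Since $a\psi'(a)=\min(a,1)$, this gives $\sum_iw_i=\tr\big(\Sigma_w\psi'(\Sigma_w)\big)\le m$.
\end{proof}

\subsection{Charging the Volume}

Let $h(a)=\psi(a)/a$, with $h(0)=1$. The next lemma is the main step. It holds for every $w$, so we never need an exact optimum.

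\begin{lemma}[Fractional subadditivity]\label{lem:charge}
Let $w\ge0$ and $b_i=w_i\big(x_i^\top h(\Sigma_w)x_i-1\big)$. Then
\[
\sum_{i\in[n]}b_i=g(w),\qquad\text{and}\qquad\sum_{i\in T}b_i\le f(T)\quad\text{for every }T\subseteq[n].
\]
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma_w$. The first claim is the identity $\tr(h(\Sigma)\Sigma)=\tr\psi(\Sigma)$.

For the second, let $w'$ be the restriction of $w$ to $T$ and let $\Sigma'=\Sigma_{w'}\preceq\Sigma$. Take spectral decompositions $\Sigma=\sum_j\sigma_ju_ju_j^\top$ and $\Sigma'=\sum_l\sigma'_lv_lv_l^\top$, keeping only positive eigenvalues. Fix $l$. Since $\sigma'_lv_lv_l^\top\preceq\Sigma$, the vector $v_l$ lies in the range of $\Sigma$, and $\sigma'_l\,v_l^\top\Sigma^{+}v_l\le1$ for the pseudoinverse $\Sigma^+$. Hence the numbers $\theta_j=\sigma'_l\langle v_l,u_j\rangle^2/\sigma_j$ satisfy
\[
\sum_j\theta_j\le1,\qquad\sum_j\theta_j\sigma_j=\sigma'_l.
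\]
By concavity and $\psi(0)=0$,
\[
\psi(\sigma'_l)\ge\sum_j\theta_j\psi(\sigma_j)=\sigma'_l\,v_l^\top h(\Sigma)v_l.
\]
Summing over $l$ gives $\tr\psi(\Sigma')\ge\tr(h(\Sigma)\Sigma')$. Therefore
\[
\sum_{i\in T}b_i=\tr(h(\Sigma)\Sigma')-\sum_{i\in T}w_i\le g(w')\le f(T).\qedhere
\]
\end{proof}

\begin{corollary}[Computing charges]\label{cor:charge}
Given $S$ and a rational $\eta>0$, one can compute in polynomial time nonnegative rationals $(b_i)_{i\in S}$ such that $\sum_{i\in S}b_i\ge f(S)-\eta$ and $\sum_{i\in T}b_i\le f(T)$ for all $T\subseteq S$.
\end{corollary}

\begin{proof}
The concave function $g$ can be evaluated to any precision in polynomial time, and its partial derivatives are bounded by $1+\max_i\|x_i\|^2$. So the ellipsoid method~\cite{GLS88} finds $w\in[0,m]^S$ with $g(w)\ge f(S)-\eta/2$. The function $h$ is Lipschitz, so we can approximate the numbers of Lemma~\ref{lem:charge} from below, to within $\eta/(2n)$ each. Do so, and replace negative values by zero. The total is at least $f(S)-\eta$. If $T'\subseteq T$ is the set of indices with a positive value, the sum over $T$ is at most $f(T')\le f(T)$.
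\end{proof}

\subsection{Outlier Removal}\label{sec:peel}

\begin{tcolorbox}
\begin{center}\textbf{Peeling}\end{center}
\textbf{Input:} vectors $x_1,\dots,x_n$ and accuracy $\eta$.\\
\textbf{Output:} sets $S_0\supset S_1\supset\dots\supset S_n$ with $|S_j|=n-j$.

Start with $S_0=[n]$ and masses $p_i=1$. In round $j=0,\dots,n-1$:
\begin{enumerate}
\item Compute charges $(b_i)_{i\in S_j}$ by Corollary~\ref{cor:charge}. If they all vanish, use $b_i=1$ instead.
\item Let $\theta=\min\{p_i/b_i:b_i>0\}$. Replace $p_i$ by $p_i-\theta b_i$ for all $i\in S_j$.
\item Obtain $S_{j+1}$ by deleting one index that attained the minimum.
\end{enumerate}
\end{tcolorbox}

The masses stay nonnegative, and each deleted index has mass zero. In each round the common denominator of the masses is multiplied by an integer with polynomially many bits, so the procedure runs in polynomial time.

\begin{lemma}[Volume after peeling]\label{lem:peel}
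Let $z\le t<n$ be nonnegative integers and let $|T|\ge n-z$. Then
\[
f(S_t)\le\frac{f(T)}{1-z/(t+1)}+\eta.
\]
\end{lemma}

\begin{proof}
If the computed charges all vanish in some round $j\le t$, then $f(S_t)\le f(S_j)\le\eta$. Suppose that this does not happen. Rounds $0,\dots,t$ delete $t+1$ indices, so they remove total mass at least $t+1$. At most $z$ of it comes from outside $T$. Hence some round $j\le t$ removes positive mass, of which at most a $z/(t+1)$ share comes from outside $T$. The charges of that round satisfy
\[
\Big(1-\frac z{t+1}\Big)\big(f(S_j)-\eta\big)\le\Big(1-\frac z{t+1}\Big)\sum_{i\in S_j}b_i\le\sum_{i\in S_j\cap T}b_i\le f(T).
\]
Finally, $f(S_t)\le f(S_j)$.
\end{proof}

\subsection{Arbitrary Centers}\label{sec:lift}

Let $s=\lceil\sqrt{d+1}\,\rceil$, so that $d+1\le s^2\le2(d+1)$. Given an anchor $a_0\in A$ and a scale $r>0$, define $f$ using the lifted vectors
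\begin{equation}\label{eq:lift}
x_i=\big((a_i-a_0)/r,\ s\big)\in\R^{d+1}.
\end{equation}
Put $\kappa=\log\big((1+1/d)^d(d+1)s^2\big)$. Then $e^\kappa\le8e\,d^2$, so $\kappa\le2\log(4.7d)$.

\begin{lemma}[Lifting]\label{lem:lift}
\begin{enumerate}
\item[(a)] If an ellipsoid $E$ contains $a_0$ and all $a_i$ with $i\in T$, then $f(T)\le2\sum_j\log_+(\lambda_j(E)/r)+\kappa$.
\item[(b)] For nonempty $S$, some ellipsoid $E'$ that contains all $a_i$ with $i\in S$ has $2d\log(\rho(E')/r)\le f(S)-\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate and rescale so that $a_0=0$ and $r=1$. Write $\|y\|_P^2=y^\top Py$.

(a) Stretch every semi-axis of $E$ that is shorter than $1$ to length $1$. The result is $\{y:\|y-c\|_P\le1\}$, where $P\preceq I$ and $-\log\det P=2\sum_j\log_+\lambda_j(E)$. It contains the origin, so $\|c\|_P\le1$. Let $Q$ be the matrix of the quadratic form
\[
Q(y,\zeta)=\frac d{d+1}\Big\|y-\frac\zeta s\,c\Big\|_P^2+\frac{\zeta^2}{(d+1)s^2}.
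\]
This form is at most $1$ at $x_i$ for $i\in T$. Using $(u+v)^2\le(1+1/d)u^2+(1+d)v^2$, we get
\[
Q(y,\zeta)\le\frac d{d+1}\Big(\|y\|+\frac{|\zeta|}s\Big)^2+\frac{\zeta^2}{(d+1)s^2}
\le\|y\|^2+\Big(d+\frac1{d+1}\Big)\frac{\zeta^2}{s^2}\le\|y\|^2+\zeta^2.
\]
So $Q$ is feasible for $f(T)$. A shear preserves determinants, so $\det Q=e^{-\kappa}\det P$.

(b) Let $Q$ be optimal for $f(S)$. Completing the square gives $Q(y,\zeta)=\|y-\frac\zeta sc\|_P^2+\theta\zeta^2/s^2$ for some $P\succ0$, $c$ and $\theta>0$. Then $\det Q=\theta\det P/s^2$, and $\theta\le1$ because $S$ is nonempty. The points lie in $E'=\{y:\|y-c\|_P^2\le1-\theta\}$, and
\[
\rho(E')^{2d}=\frac{(1-\theta)^d}{\det P}=\frac{\theta(1-\theta)^d}{s^2\det Q}\le\frac{e^{-\kappa}}{\det Q},
\]
since $\theta(1-\theta)^d$ is largest at $\theta=1/(d+1)$.
\end{proof}

\subsection{Algorithmic Guarantee}

Clear denominators so that the points are integral, and let the integer $D\ge2$ bound their diameter. Set
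\[
\eta=\frac1{100n},\qquad\lambda_0=\frac12(dD)^{-d},\qquad r_0=D\Big(\frac{\lambda_0}{2D(5d)^n}\Big)^{nd}\le\lambda_0.
\]
Let $\mathcal R$ be a set of rationals that meets $[r,(1+\eta/d)r]$ for every $r\in[r_0,D]$. Polynomially many numbers of polynomial bit length suffice. The next lemma is needed only to deal with very thin ellipsoids.

\begin{lemma}\label{lem:int}
If an ellipsoid $E$ contains $j+1$ affinely independent points of $A$, where $j\ge1$, then $\lambda_j(E)\ge\lambda_0$.
\end{lemma}

\begin{proof}
Let $Y$ be the $d\times j$ integer matrix of differences from one of these points. Then $\det(Y^\top Y)\ge1$ and $\|Y\|\le\sqrt dD$, so the $j$th singular value of $Y$ is at least $(\sqrt dD)^{-(d-1)}$. Also $Y=M^{1/2}Y'$ with $\|Y'\|\le2\sqrt d$, so this singular value is at most $2\sqrt d\,\lambda_j(E)$.
\end{proof}

\begin{tcolorbox}
\begin{center}\textbf{Confidence Ellipsoid}\end{center}
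\textbf{Input:} points $A$ and parameters $\alpha<\gamma$. Let $t=\lfloor\alpha n/\gamma\rfloor$.
\begin{enumerate}
\item For each anchor $a_0\in A$ and scale $r\in\mathcal R$:
\begin{enumerate}
\item Run Peeling on the lifted vectors \eqref{eq:lift} to obtain $S_t$.
\item If the points $a_i$, $i\in S_t$, lie in a hyperplane, enclose them in an ellipsoid of volume zero. Otherwise enclose them in an ellipsoid whose volume is within a factor $e^\eta$ of the minimum.
\end{enumerate}
\item Return the smallest among these ellipsoids and the ball of radius $D$ around $a_1$.
\end{enumerate}
\end{tcolorbox}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step 1(b) takes polynomial time~\cite{Tod16}, and hence so does the algorithm. Every candidate contains at least $n-t\ge(1-\alpha/\gamma)n$ points.

Let $z=\lfloor\alpha n\rfloor$. Then $1\le z\le t<n$ and $z/(t+1)<\gamma$. Both $\gamma/k$ and $\rho_k$ are nondecreasing in $\gamma$, so it suffices to prove the volume bound with $\gamma$ replaced by $z/(t+1)$. From now on we do so. Then $k$ is a multiple of $1/(t+1)$, and $1/(nd)\le\gamma/k\le n$.

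Let $E$ be any ellipsoid that contains at least $n-z$ points, and define
\[
F_E(r)=\log r+\frac1k\sum_j\log_+\frac{\lambda_j(E)}r.
\]
Consider the run with an anchor in $E$ and a scale $r\in\mathcal R$. Lemma~\ref{lem:lift}(b), Lemma~\ref{lem:peel} and Lemma~\ref{lem:lift}(a), in this order, give
\[
2d\log\frac{\rho(\wE)}r\le f(S_t)-\kappa+2\eta
\le\frac{2\sum_j\log_+(\lambda_j(E)/r)+\kappa}{1-\gamma}-\kappa+3\eta.
\]
Equivalently, $\log\rho(\wE)\le F_E(r)+\frac\gamma k\cdot\frac\kappa2+\frac{3\eta}{2d}$. Rounding a scale up to $\mathcal R$ increases $F_E$ by at most $\eta/d$. Since $\frac{5\eta}{2d}\le\frac\gamma k\log\frac5{4.7}$, we obtain
\begin{equation}\label{eq:all}
\log\rho(\wE)\le F_E(r)+\frac\gamma k\log(5d)\qquad\text{for all }r\in[r_0,D].
\end{equation}

Now let $\ell=\lceil k\rceil$ and $\lambda=\lambda_\ell(E^\star)$. There are three cases.

\emph{Case 1: $\lambda_0\le\lambda\le D$.} We have $F_{E^\star}(\lambda)=\log\rho_k(E^\star)$, so \eqref{eq:all} is the desired bound.

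\emph{Case 2: $\lambda>D$.} The ball in Step 2 gives $\rho(\wE)\le D\le\rho_k(E^\star)$.

\emph{Case 3: $\lambda<\lambda_0$.} By Lemma~\ref{lem:int}, the points of $A\cap E^\star$ lie in a ball $E$ of dimension $\ell-1$ and radius $D$. Since $k-(\ell-1)\ge1/n$,
\[
F_E(r_0)=\log D-\Big(1-\frac{\ell-1}k\Big)\log\frac D{r_0}\le\log D-\frac1{nd}\log\frac D{r_0}=\log\frac{\lambda_0}2-n\log(5d).
\]
So \eqref{eq:all} gives $\lambda_d(\wE)\le\rho(\wE)<\lambda_0$. By Lemma~\ref{lem:int} again, the points of $A\cap\wE$ lie in a hyperplane. Step 1(b) then produced an ellipsoid of volume zero.
\end{proof}

\section{Computational Intractability}\label{sec:hard}

In this section $G$ is a graph with vertex set $V$ and maximum degree $\Delta$, and $X\subseteq V$ is a set of $d\ge1$ \emph{terminals}. For $Z\subseteq V$, let $\partial Z$ be the set of vertices outside $Z$ that have a neighbor in $Z$. Given an integer $K\ge1$, call $Z$ a \emph{bottleneck} if
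\[
K|\partial Z|<|Z\cap X|.
\]

\subsection{From Graphs to Points}

\begin{proposition}\label{prop:points}
Fix integers $K\ge1$ and $q\ge K+2$. There are a constant $C=C(K,q)$ and a randomized polynomial-time procedure that, given $(G,X)$, outputs rational points $a_{v,t}$, for $v\in X$ and $t\in[q]$, in the unit ball of $\R^d$. With probability at least $1/2$ they have both of the following properties.
\begin{enumerate}
\item[(i)] For every $Z\subseteq V$, the points of the terminals outside $Z$ lie in a linear subspace of codimension at least $|Z\cap X|-K|\partial Z|$.
\item[(ii)] Suppose that $T\subseteq X$ meets every bottleneck, and that an ellipsoid $E$ contains at least $K+2$ points of each terminal in $T$. Then
\[
\rho(E)\ge\tau:=\big(C(\Delta+1)\big)^{-(K+1)|V|/d}.
\]
\end{enumerate}
Moreover, given $T$, one can find in polynomial time a bottleneck disjoint from $T$ if there is one.
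\end{proposition}

\begin{proof}
\emph{The matrix.} Give each vertex $K$ rows and $K$ columns, and give each terminal one extra column. There are $m=K|V|+d$ columns. If $u=v$ or $u$ is adjacent to $v$, the entries of $H$ in the rows of $u$ and the columns of $v$ are independent and uniform in $[0,1]$. All other entries are zero.

A set $Z$ owns $K|Z|+|Z\cap X|$ columns, and their supports cover $K|Z|+K|\partial Z|$ rows. By Hall's theorem, the columns of $V\setminus T$ can be matched to distinct rows within the support exactly when $T$ meets every bottleneck. If there is no such matching, the owners of a violating set of columns form a bottleneck disjoint from $T$. This proves the last assertion.

\emph{The minors are not small.} Consider a square submatrix whose support has a perfect matching, and let $y$ be a matched entry. The determinant has the form $yp_1+p_0$, where $p_0,p_1$ do not depend on $y$, and
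\[
\int_0^1|yp_1+p_0|^{-1/2}\,dy\le3|p_1|^{-1/2}.
\]
Up to sign, $p_1$ is a smaller determinant of the same kind. By induction $\mathbb E|\det|^{-1/2}\le3^m$, so $|\det|\le400^{-m}$ has probability at most $(3/20)^m$.

For each $T$ that meets every bottleneck, fix one such submatrix whose columns are those of $V\setminus T$. Take also the submatrix obtained by deleting the $d$ extra columns. These are at most $2^d+1\le2^m$ minors. So with probability at least $1/2$, all exceed $400^{-m}$ in absolute value. The procedure samples only $O(m\log m)$ bits of each entry, which leaves all of them at least $800^{-m}$ in absolute value. Assume that this holds. In particular, $\ker H$ has dimension exactly $d$.

\emph{The points.} By Gram--Schmidt, compute a rational $m\times d$ matrix $U$ whose columns are an orthogonal basis of $\ker H$ with lengths in $[1/2,1]$. Its rows $u_1,\dots,u_m\in\R^d$ have norm at most $1$. For a terminal $v$ with columns $i_1,\dots,i_{K+1}$, put
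\[
a_{v,t}=\frac1{K+1}\sum_{j=1}^{K+1}(t/q)^j\,u_{i_j}.
\]

\emph{Proof of (i).} Counting rows and columns, the vectors of $\ker H$ supported on the columns of $Z$ form a space of dimension at least $|Z\cap X|-K|\partial Z|$. Each is $Uy$ for a unique $y$, and this $y$ is orthogonal to $u_i$ for every column $i$ not owned by $Z$.

\emph{Proof of (ii).} Let $J$ be the set of columns of $T$, let $\Pi$ be the coordinate projection onto $J$, and put
\[
R=\sum_{i\in J}u_iu_i^\top=U^\top\Pi U,\qquad P=H^\top H+\Pi.
\]
Stack $H$ on top of the unit row vectors indexed by $J$. The Gram matrix of the stack is $P$, and one of its $m\times m$ minors equals, up to sign, the minor chosen for $T$. So $\det P\ge800^{-2m}$ by the Cauchy--Binet formula. The row and column sums of $H$ are at most $L=(K+1)(\Delta+1)$, so $\|P\|\le2L^2$. Also $U^\top PU=R$. Fischer's inequality for the orthogonal decomposition $\ker H\oplus(\ker H)^\perp$ gives $\det P\le4^d\det R\cdot(2L^2)^{m-d}$. Hence
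\[
\det R\ge(3200L)^{-2m}.
\]
Write $E=c+M^{1/2}B$. For $v\in T$, the map $t\mapsto a_{v,t}-c$ is a polynomial of degree at most $K+1$, and $K+2$ of its values lie in the symmetric convex set $E-c$. By Lagrange interpolation there is a constant $C'=C'(K,q)\ge1$ such that $u_i\in C'(E-c)$ for all $i\in J$. These vectors span $\R^d$, so $M\succ0$ and $\tr(M^{-1}R)\le C'^2m$. By the AM--GM inequality,
\[
\det R/\det M\le(C'^2m/d)^d\le(eC'^2)^m.
\]
Thus $\rho(E)^{2d}=\det M\ge(3200\sqrt e\,C'L)^{-2m}$. Since $m\le(K+1)|V|$, this proves (ii).
\end{proof}

Now fix $\alpha,\gamma,\delta$ as in Theorem~\ref{thm:hard}, and a rational $0<\eps\le\min\{\delta/12,\,(1-\alpha/\gamma)/2\}$. Call $Z$ a \emph{planted cut} if
\[
(\gamma-5\eps)d\le|Z\cap X|\le(\gamma-2\eps)d\qquad\text{and}\qquad K|\partial Z|\le\eps d.
\]
Given a constant $K$, we use Proposition~\ref{prop:points} with $q=\lceil(K+2)/\eps\rceil$.

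\begin{lemma}[From ellipsoids to separators]\label{lem:sep}
Suppose that a polynomial-time algorithm achieves factor $\beta^{\gamma-\delta}$ at some $\beta>\tau^{-2/\delta}$, and that $(G,X)$ has a planted cut. Then with probability at least $1/3$, one call to the algorithm and polynomial further time yield a bottleneck $Z$ with $|Z\cap X|\le(1-\eps)d$.
\end{lemma}

\begin{proof}
Let $p=\alpha/(\gamma(1-2\eps))\le1$. Repeat each point $a_{v,t}$ the same constant number of times, and add copies of the origin, so that the points $a_{v,t}$ make up exactly a $p$ fraction of the instance. Assume that (i) and (ii) hold.

Apply (i) to the planted cut. We get a subspace of codimension at least $(\gamma-6\eps)d$ that misses at most a fraction $p(\gamma-2\eps)\le\alpha$ of the instance. Let $E^\star$ be the centered ellipsoid with semi-axes $1$ along this subspace and $1/\beta$ orthogonal to it. It is $\beta$-conditioned and contains all the points in the subspace, and $\rho(E^\star)\le\beta^{-(\gamma-6\eps)}$. So with probability at least $2/3$ the algorithm returns $\wE$ with
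\[
\rho(\wE)\le\beta^{6\eps-\delta}\le\beta^{-\delta/2}<\tau,
\]
which misses at most a fraction $\alpha/\gamma=(1-2\eps)p$ of the instance. Thus $\wE$ contains at least a $2\eps$ fraction of the points $a_{v,t}$.

Let $T$ be the set of terminals with at least $K+2$ points in $\wE$. The other terminals contribute at most $\eps q$ points each, so $|T|\ge\eps d$. By (ii), some bottleneck is disjoint from $T$, and we can find one.
\end{proof}

The output can be checked, so repetition makes the failure probability exponentially small.

\subsection{Treewidth}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
Let $K=\lceil1/\eps\rceil$. Suppose that the input graph has treewidth at most $\omega$, and put $d=\lceil K(\omega+1)/\eps^2\rceil$. We construct a tree decomposition with bags of size at most $2d$. Trying $\omega=1,2,\dots$ then gives a constant-factor approximation.

\emph{Every induced subgraph $G$ with $d$ terminals has a planted cut.} Root a tree decomposition of $G$ of width at most $\omega$. While more than $\eps d$ terminals remain, choose a deepest node whose subtree contains more than $\eps d$ remaining terminals. Delete its bag, and set aside the other vertices of that subtree. This happens at most $1/\eps$ times. The deleted set $Y$ therefore has $K|Y|\le K(\omega+1)/\eps\le\eps d$, and each component of $G-Y$ has at most $\eps d$ terminals. The components contain at least $(1-\eps)d$ terminals in total. Add components to $Z$ until it has at least $(\gamma-5\eps)d$ terminals. Since $\partial Z\subseteq Y$, this is a planted cut.

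We may take $\beta>\max\{2^d,\tau^{-2/\delta}\}$ with $O(|V|\log|V|)$ bits, so Lemma~\ref{lem:sep} applies in polynomial time.

\emph{The recursion.} We follow the scheme of Robertson and Seymour~\cite{RS95}. Given an induced subgraph $G$ and a set $X$ with $|X|<d$, initially empty, we return a decomposition of $G$ whose root bag contains $X$. If $G$ has at most $2d$ vertices, we return a single bag. Otherwise we enlarge $X$ arbitrarily to size $d$ and obtain $Z$ from Lemma~\ref{lem:sep}. Then $|\partial Z|<|Z\cap X|\le(1-\eps)d$ and $|\partial Z|<\eps d$. So both
\[
X_1=(X\cap Z)\cup\partial Z\qquad\text{and}\qquad X_2=(X\setminus Z)\cup\partial Z
\]
have fewer than $d$ elements. We recurse on $(G[Z\cup\partial Z],X_1)$ and $(G-Z,X_2)$, and join the two results under the root bag $X\cup\partial Z$. This is a tree decomposition, because the two subgraphs cover all edges, intersect in $\partial Z$, and meet the root bag in $X_1$ and $X_2$ respectively.

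Every call that recurses adds a vertex to its terminal set. No vertex is added twice, since the non-terminals of the two subproblems are disjoint sets of non-terminals of $(G,X)$. So the number of calls is linear in the number of vertices.
\end{proof}

\subsection{Constant Condition Number}

For a weighted graph, let $\mu(S)$ be the stationary measure of a vertex set $S$. Let $\Phi(S)$ be the probability that one step of the random walk leaves $S$, starting from $\mu$ conditioned on $S$. The Small Set Expansion hypothesis~\cite{RS10} says that for every $\eta>0$ there is $\nu>0$ for which it is NP-hard to distinguish whether some set of measure $\nu$ has $\Phi\le\eta$ or all such sets have $\Phi\ge1-\eta$. We use the following consequence.

\begin{theorem}[{\cite[full version, Theorem 3.5]{RST12}}]\label{thm:rst}
Under this hypothesis, for every integer $q_0\ge1$ and all $\zeta,\xi>0$, it is NP-hard to distinguish the following cases for a weighted graph.
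\begin{itemize}
\item YES: there are $q_0$ disjoint sets $S$, each with $\mu(S)=1/q_0$ and $\Phi(S)\le\zeta+o(\zeta)$.
\item NO: every set $S$ has $\mu(S)\Phi(S)\ge\Pr[Y\ge y,\ Y'<y]-\xi$. Here $Y,Y'$ are standard Gaussians with correlation $1-\zeta/2$, and $\Pr[Y\ge y]=\mu(S)$.
\end{itemize}
\end{theorem}

When $\mu(S)$ is bounded away from $0$ and $1$, the Gaussian probability is $\Omega(\sqrt\zeta)$. Take $q_0=\lceil1/\eps\rceil$, $\xi=\zeta$ and $\phi=3\zeta$. In the YES case, some union of the given sets has measure in $[\gamma-4\eps,\gamma-3\eps]$. Rounding the edge weights changes all measures and cut fractions by $o(1)$. So for all constants $b,\Lambda>0$ and all sufficiently small constants $\phi>0$, it is hard to distinguish the following cases for a multigraph $F$ with $N$ edges, where $\mu$ is proportional to degree.
\begin{itemize}
\item YES: some set with measure in $[\gamma-5\eps,\gamma-2\eps]$ cuts at most $\phi N$ edges.
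\item NO: every set with measure in $[b,1-b]$ cuts at least $\Lambda\phi N$ edges.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
We use explicit expanders~\cite{HLW06}: for some constant $\Delta_0$ and every size, there is a multigraph of degree at most $\Delta_0$ in which each set $S$ of at most half the vertices has at least $|S|$ outgoing edges. Choose the constants
\[
K=\Big\lceil\frac{2(\Delta_0+1)}\eps\Big\rceil,\qquad
\ell=\Big\lceil\frac{2K}\eps\Big\rceil,\qquad b=\frac1{8\ell},\qquad\Lambda=3K,\qquad
\sigma=\Big\lfloor\frac\eps{K\phi}\Big\rfloor,
\]
with $\phi$ small enough that $\sigma\ge1$. By repeating edges, assume that all degrees in $F$ are multiples of $\sigma\ell$.

\emph{Construction.} We first reduce the degree as in~\cite{PY91}. Let $V_0$ be the set of $2N$ half-edges of $F$. The half-edges at a vertex form its \emph{cloud}. Put an expander on each cloud, and join the two halves of each edge. Make a $1/\sigma$ fraction of each cloud terminals, so that $d=2N/\sigma$. By the choice of $\sigma$,
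\begin{equation}\label{eq:sigma}
K\phi N\le\eps d/2\le2K\phi N.
\end{equation}
Next take a constant power of an expander on $X$, in which every set $Y$ has a closed neighborhood $\mathcal N(Y)$ of size at least $\min\{2\ell|Y|,d/2\}$. This auxiliary graph is used only to define $\mathcal N$. Split $X$ into groups of size $\ell$. For each group $Y$ add a \emph{hub} vertex adjacent to all of $\mathcal N(Y)$. This completes $G$.

Both $\Delta$ and $|V|/d$ are bounded by constants. Hence $\tau^{-2/\delta}$ is less than a constant $\beta_0$.

\emph{Completeness.} Let $Z$ be the union of the clouds of the YES set $S$. Then $|Z\cap X|=\mu(S)d$. The set $\partial Z$ consists of hubs and at most $\phi N$ half-edges. By \eqref{eq:sigma}, $K|\partial Z|\le Kd/\ell+K\phi N\le\eps d$. So $Z$ is a planted cut.

\emph{Soundness.} In the NO case, suppose that $Z$ is a bottleneck with $x:=|Z\cap X|\le(1-\eps)d$.

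Assume first that $x\le d/(4\ell)$. Then $\mathcal N(Z\cap X)$ meets at least $2x$ groups, and their hubs lie in $Z\cup\partial Z$. Since $|\partial Z|<x$, at least $x$ of these hubs lie in $Z$. Their groups put at least $\ell x\ge2x$ terminals in $Z\cup\partial Z$. So $|\partial Z|\ge x$, a contradiction. Hence $x>d/(4\ell)$.

Let $e$ be the number of edges of $G[V_0]$, with multiplicity, that leave $Z\cap V_0$. Then $e\le(\Delta_0+1)|\partial Z|\le\eps x/2$. Let $S$ be the set of vertices of $F$ that have most of their cloud in $Z$. By expansion, the number of half-edges on the minority side of their cloud is at most the number of expander edges counted in $e$. Moving these half-edges to the majority side shows that $|\mu(S)d-x|\le e$ and that $S$ cuts at most $e$ edges of $F$. Therefore $b\le\mu(S)\le1-\eps/2\le1-b$. By \eqref{eq:sigma}, $S$ cuts at most $\eps d/2\le2K\phi N<\Lambda\phi N$ edges. This contradicts the NO case.

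So an algorithm that achieves factor $\beta^{\gamma-\delta}$ at any $\beta\ge\beta_0$ distinguishes the two cases through Lemma~\ref{lem:sep}. This would put $\mathsf{NP}$ in $\mathsf{BPP}$.
\end{proof}

\section{Application to Learning from Samples}

Theorem~\ref{thm:main} transfers to distributions in the usual way.

\begin{corollary}
Let $0<\alpha<\gamma<1$, $0<\eps<1-\alpha/\gamma$, $0<\delta<1$ and $k=(1-\gamma)d$. Draw $n=\Theta\big((d^2+\log(1/\delta))/(\gamma\eps)^2\big)$ independent samples from an arbitrary distribution $\mathcal D$, presented as rational vectors. In polynomial time one can find an ellipsoid $\wE$ such that, with probability at least $1-\delta$,
\[
\Pr_{\mathcal D}[\wE]\ge1-\alpha/\gamma-\eps\qquad\text{and}\qquad\rho(\wE)\le(5d)^{\gamma/k}\rho_k(E^\star)
\]
for every ellipsoid $E^\star$ with $\Pr_{\mathcal D}[E^\star]\ge1-\alpha$.
\end{corollary}

\begin{proof}
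Nondegenerate ellipsoids have VC dimension $O(d^2)$. A degenerate ellipsoid is a decreasing intersection of nondegenerate ones, so it cuts out no new subsets of a finite set. By uniform convergence~\cite{DL01}, with probability at least $1-\delta$ the empirical and true masses of all ellipsoids differ by at most $\eps'=\gamma\eps/2$. Apply Theorem~\ref{thm:main} with $\alpha+\eps'$ in place of $\alpha$. The true miscoverage of the output is at most $(\alpha+\eps')/\gamma+\eps'\le\alpha/\gamma+\eps$.
\end{proof}

\end{document}
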